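\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\phom}{\phi_{\rm hom}}

\title[The Vlasov-Nordstr\"om-Fokker-Planck system]{Global existence and long time behaviour for the Vlasov-Nordstr\"om-Fokker-Planck system in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Vlasov-Nordstr\"om-Fokker-Planck system describes matter which diffuses in momentum and gravitates according to Nordstr\"om's scalar theory. We prove that in three space dimensions it has a unique global smooth solution for smooth data of arbitrary size, with or without friction. For all periodic data containing matter when there is friction, and for a large class of them when there is none, we show that the spacetime collapses, the field approaches a free wave and the matter approaches a freely streaming massless gas.
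\end{abstract}
\maketitle

\section{Introduction}
Collisions of a gas with a background medium are commonly modeled by adding a Fokker-Planck term to the Vlasov equation. In Newtonian gravity this gives the Vlasov-Poisson-Fokker-Planck system, which has global smooth solutions for large data by the work of Degond \cite{De} in low dimensions and of Bouchut \cite{Bo} in three. In a relativistic theory the field obeys a wave equation and the diffusion is that of Dudley \cite{Du}. For the Vlasov-Maxwell-Fokker-Planck system large data were treated in one and one-half dimensions in \cite{PM}. Without diffusion, the relativistic Vlasov-Maxwell system was solved in two dimensions in \cite{GSh}, and a solution in three is given in the recent preprint \cite{OA}. The collisionless Nordstr\"om-Vlasov system was solved by Lee \cite{Lee} in two dimensions and by Calogero \cite{Ca} in three.

The subject of this paper is the relativistic gravitational model with diffusion, introduced by Alc\'antara Felix and Calogero \cite{AC}. The spacetime metric is $e^{2\phi}{\rm diag}(-1,1,1,1)$, and $f(t,x,p)\geq0$ is the density of particles with position $x\in\R^3$ and canonical momentum $p\in\R^3$. Put
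$$
m=e^{\phi},\qquad p^0=\sqrt{m^2+|p|^2},\qquad \hat p=\frac{p}{p^0},\qquad
A=\sigma m^2\,\frac{m^2I+p\otimes p}{p^0}.
$$
The Vlasov-Nordstr\"om-Fokker-Planck system reads
\begin{gather}
\partial_t^2\phi-\Delta_x\phi=-\mu,\qquad \mu=\int \frac{m^2}{p^0}f\,dp,\label{wave}\\
\partial_tf+\hat p\cdot\nabla_xf-\nabla_xp^0\cdot\nabla_pf
=\nabla_p\cdot\big(A\nabla_pf+\beta\sigma m^2pf\big),\label{FP}
\end{gather}
with data $(f,\phi,\partial_t\phi)|_{t=0}=(\fin,\phi_0,\phi_1)$. The constant $\sigma>0$ is the strength of the diffusion and $\beta\geq0$ that of the friction. The friction is normalized so that the right side of \eqref{FP} vanishes for $f=e^{-\beta p^0}$.

Steady states were studied in \cite{AC}. For $\beta=0$, Alc\'antara Felix, Calogero and Pankavich \cite{ACP} proved global existence of spatially homogeneous solutions and found that $f$ has a nontrivial limit as $t\to\infty$. Chang, Liu and Yang \cite{CLY} obtained global inhomogeneous solutions close to homogeneous ones. To our knowledge global existence for large inhomogeneous data has remained open. We prove it with no assumption of smallness, symmetry or decay in $x$. On a torus we also determine the long time behaviour of large solutions.

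The starting point is the method of \cite{Lee}. The field lies below a free wave. Its derivatives are represented by the splitting of Glassey and Strauss \cite{GS}, adapted to this field in \cite{CR}. The singular kernels then multiply only those derivatives of $\phi$ which are controlled by the energy flux through a light cone. This leads to a logarithmic Gronwall inequality for the square of the largest canonical momentum. In three dimensions one term must first be integrated along a particle path. That device is due to Pallard \cite{Pa}, and it was combined with the other ingredients in \cite{Ca}.

With diffusion there is no largest momentum, and a second order operator acts on the singular kernels. Moreover the Gronwall inequality has no logarithm to spare. We resolve this in two steps. First, the relevant kernel is an eigenfunction of the Laplacian on the mass shell, so that the diffusion does not make it more singular. Second, the field estimate holds along every timelike curve, and hence along each sample path of the diffusion. An exit time estimate then gives a threshold beyond which $f$ decays with constants \emph{independent of the threshold}. This threshold takes the place of the largest momentum.

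The results are stated in Section \ref{sec:main}. Section \ref{sec:cont} gives a continuation criterion, and Section \ref{sec:bounds} gives the bounds which verify it. The long time behaviour is the subject of Section \ref{sec:long}. Two computations are left to the appendix.

\section{Preliminaries and the main results}\label{sec:main}
We write $\jp=(1+|p|^2)^{1/2}$ and $D\phi=(\partial_t\phi,\nabla_x\phi)$. Data and solutions are called \emph{smooth} if they are $C^\infty$, $f\geq0$, and every derivative of $f$ decays faster than any power of $|p|$, locally uniformly in the other variables. Functions on a torus $\TT=\R^3/\ell\mathbb Z^3$ are identified with periodic functions on $\R^3$, and a bar denotes the mean over $\TT$. Constants $C$ may depend on the data, $\ell$, $\sigma$ and $\beta$. Other dependences are indicated.

Let $\phom$ be the free wave with data $(\phi_0,\phi_1)$. For fixed $(t,x)$ put $R=|y-x|$ and $\omega=(y-x)/R$. In integrals over $\{R<t\}$ the integrand is evaluated at $(t-R,y)$. Kirchhoff's formula gives
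\begin{equation}\label{kirch}
\phi=\phom-\psi,\qquad \psi(t,x)=\frac1{4\pi}\int_{R<t}\frac{\mu}{R}\,dy\geq0 .
\end{equation}
For smooth periodic data, Fourier series show that $\phom-t\bar\phi_1$ and $D\phom$ are bounded.

The Hamiltonian vector field in \eqref{FP} is divergence free. So for a function $\kappa(t,x,p)$ we have
\begin{gather}
\partial_t\int\kappa f\,dp+\nabla_x\cdot\int\hat p\,\kappa f\,dp=\int f\,\mathcal L\kappa\,dp,\label{moment}\\
\mathcal L\kappa:=\partial_t\kappa+\hat p\cdot\nabla_x\kappa-\nabla_xp^0\cdot\nabla_p\kappa
+\nabla_p\cdot(A\nabla_p\kappa)-\beta\sigma m^2p\cdot\nabla_p\kappa .\notag
\end{gather}
For a fixed unit vector $\omega$ define $T=\nabla_x-\omega\partial_t$ and
$$
\kappa_\omega=\frac{m^2}{p^0+\omega\cdot p},\qquad
(\rho_\omega,\,j_\omega,\,n_\omega)=\int(\kappa_\omega,\ \hat p\,\kappa_\omega,\ \mathcal L\kappa_\omega)f\,dp .
$$
Then $0<\kappa_\omega\leq2p^0$ and $\rho_\omega+\omega\cdot j_\omega=\mu$. The next two statements are proved in the appendix.

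\begin{Lemma}\label{kernel}
We have $A\nabla_pp^0=\sigma m^2p$ and
\begin{align}
\mathcal Lp^0&=\frac{m^2}{p^0}\partial_t\phi+3\sigma m^2-\beta\sigma m^2\frac{|p|^2}{p^0},\label{Lp0}\\
\mathcal L\kappa_\omega&=\frac{2m^2}{p^0}\partial_t\phi
+\kappa_\omega\Big(2\hat p+\frac{\kappa_\omega}{p^0}\omega\Big)\cdot T\phi
-\frac{\sigma m^2}{p^0}\kappa_\omega+\beta\sigma m^2\kappa_\omega\Big(1-\frac{\kappa_\omega}{p^0}\Big).\label{Lk}
\end{align}
In particular
\begin{equation}\label{null}
|n_\omega|\leq2\mu|\partial_t\phi|+\big(4|T\phi|+\sigma m+\beta\sigma m^2\big)\rho_\omega .
\end{equation}
\end{Lemma}

\begin{Proposition}\label{rep}
Let $\partial_0=\partial_t$ and $\omega_0=1$. For $i=0,1,2,3$,
$$
4\pi\,\partial_i\psi(t,x)=\frac1t\int_{R=t}\omega_i\rho_\omega(0,y)\,dS_y
+\int_{R<t}\frac{\omega_in_\omega}{R}\,dy
+\int_{R<t}\int\frac{a_i\,\kappa_\omega f}{R^2}\,dp\,dy,
$$
where
$$
a_0=-\frac{\hat p\cdot(\omega+\hat p)}{1+\omega\cdot\hat p},\qquad
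a_i=\omega_i+\hat p_i+\omega_ia_0\quad(i\geq1),\qquad |a_i|\leq3 .
$$
\end{Proposition}

The energy density is $e=\int p^0f\,dp+\frac12|D\phi|^2$. By \eqref{wave}, \eqref{moment} and \eqref{Lp0},
\begin{equation}\label{energy}
\partial_te+\nabla_x\cdot\Big(\int pf\,dp-\partial_t\phi\,\nabla_x\phi\Big)\leq3\sigma m^2\int f\,dp .
\end{equation}
On $\TT$ the mass $M=\iint f\,dp\,dx$ is conserved, and we write $\mathcal E(t)=\int_\TT e\,dx$.

Our main results are the following.

\begin{Theorem}\label{global}
Let $\sigma>0$ and $\beta\geq0$. For all smooth data on $\R^3$ the system \eqref{wave}--\eqref{FP} has a unique smooth solution defined for all $t\geq0$.
\end{Theorem}

\begin{Theorem}\label{asymptotics}
Let the data be smooth and periodic, with $\fin\not\equiv0$. Assume one of the following:
\begin{itemize}
\item[(a)] $\beta>0$;
\item[(b)] $\bar\phi_1\leq0$;
\item[(c)] $\beta=0$ and $\sigma\leq\sigma_0$, where $\sigma_0>0$ depends on the data.
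\end{itemize}
Then there are $\lambda_*\in(0,\infty)$, a free wave $\phi_\infty$ of finite energy on $\TT$, and a function $f_\infty\geq0$ of mass $M$ with the following properties.
\begin{itemize}
\item[(i)] As $t\to\infty$, $\phi/t\to-\lambda_*$ uniformly, and for each $\lambda<\lambda_*$
$$
\|(\phi-\phi_\infty)(t)\|_{L^\infty}+\|D(\phi-\phi_\infty)(t)\|_{L^2(\TT)}\leq C_\lambda e^{-2\lambda t}.
$$
\item[(ii)] For every $N$ we have $f\leq C_N\jp^{-N}$ uniformly in time, and
$$
f\big(t,x+tp/|p|,p\big)\to f_\infty(x,p)\quad\text{in }L^r(\TT\times\R^3),\quad1\leq r<\infty .
$$
\end{itemize}
\end{Theorem}

By (i), the timelike curves in $\{t\geq0\}$ have uniformly bounded length, so these spacetimes collapse in finite proper time. The assumptions (a)--(c) are used only to show that the mean of $\partial_t\phi$ becomes negative at some time. We do not know whether this always happens when $\beta=0$, $\bar\phi_1>0$ and $\sigma$ is large.

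Theorem \ref{global} is a consequence of the next two theorems.

\begin{Theorem}\label{cont}
Smooth periodic data launch a smooth periodic solution on a maximal interval $[0,t_*)$. If $t_*<\infty$, then $D\phi$ is unbounded. Two smooth solutions whose data agree for $|x-x_0|\leq r$ agree for $|x-x_0|\leq r-t$.
\end{Theorem}

\begin{Theorem}\label{bounds}
Let $(f,\phi)$ be a smooth periodic solution on $[0,t_*)$, $t_*\leq\infty$. Suppose that for some $L,\lambda>0$
\begin{equation}\label{hyp}
e^{\phi(t,x)}\leq Le^{-\lambda t}.
\end{equation}
Then $f\leq C_N\jp^{-N}$ for every $N$, and $\|D\phi(t)\|_{L^\infty}\leq C(1+t)^2$. The constants depend on $L$ and $\lambda$ but not on $t_*$.
\end{Theorem}

Indeed, if $t_*<\infty$, then \eqref{kirch} gives \eqref{hyp} with $\lambda=1$ and a suitable $L$. So periodic solutions are global. General data are cut off outside $\{|x|\leq r\}$ and extended periodically. The resulting solutions agree on the cones $\{|x|\leq r-t\}$, and letting $r\to\infty$ proves Theorem \ref{global}.

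\section{Proof of Theorem \ref{cont}}\label{sec:cont}
\subsection{Estimates on the derivatives of $f$}
In this subsection $\phi$ is a given smooth function on $[0,t_0]\times\TT$ with $|\phi|+|D\phi|\leq b$, and \eqref{FP} is a linear equation for $f$. As in \cite{PM}, the dissipation absorbs a momentum derivative in the commutators. For this reason we need no pointwise bound on the second derivatives of $\phi$.

The matrix $A$ has the eigenvalue $\sigma m^2p^0$ along $p$ and the eigenvalue $\sigma m^4/p^0$ across $p$. It is therefore comparable with $A_0:=A|_{\phi=0}$. For $N\geq1$ let
$$
\|g\|_s^2=\sum_{|\alpha|\leq s}\iint\jp^{2N}|\partial_x^\alpha g|^2\,dp\,dx,\qquad
\Phi_s(t)=1+\sup_{\tau\leq t}\|\nabla_x\phi(\tau)\|_{H^s}.
$$

\begin{Lemma}\label{linear}
Equation \eqref{FP} has a smooth solution with data $\fin$. It satisfies $f\leq C_N\jp^{-N}$ and, for all $s\geq0$ and $N\geq1$,
\begin{equation}\label{Hs}
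\|f(t)\|_s^2+\int_0^t\|A_0^{1/2}\nabla_pf\|_s^2\,d\tau+\|\mu(t)\|_{H^s}^2\leq C\,\Phi_s(t)^2 .
\end{equation}
The constants depend on $N,t_0,b$. The one in \eqref{Hs} depends also on $s$ and, if $s\geq1$, on $\Phi_{s-1}(t_0)$. Each $\jp^N\partial_x^\alpha\partial_p^\gamma f$ is bounded in terms of $t_0$, $b$ and finitely many $\Phi_s(t_0)$.
\end{Lemma}

\begin{proof}
We first derive the estimates. Since $|\nabla_xp^0|+|\nabla_p\cdot A|\leq C$ and $|A|\leq C\jp$, the function $C_Ne^{C_Nt}\jp^{-N}$ is a supersolution. This gives the pointwise bound.

Suppose that $g$ solves \eqref{FP} with an additional source $h_0+\nabla_p\cdot(A_0^{1/2}h_1)$. Multiplication by $\jp^{2N}g$ gives, with some $c>0$,
\begin{equation}\label{basic}
\frac d{dt}\|g\|_0^2+c\,\|A_0^{1/2}\nabla_pg\|_0^2\leq C\big(\|g\|_0^2+\|h_0\|_0^2+\|h_1\|_0^2\big).
\end{equation}
This proves \eqref{Hs} for $s=0$. Assume \eqref{Hs} for $s-1$ and all $N$, and take $g=\partial_x^\alpha f$ with $|\alpha|=s$. Writing \eqref{FP} in divergence form, we find
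\begin{align*}
h_0&=-\nabla_x\cdot\big([\partial_x^\alpha,\hat p]f\big),\\
A_0^{1/2}h_1&=[\partial_x^\alpha,\nabla_xp^0]f+\beta\sigma[\partial_x^\alpha,m^2]\,pf+[\partial_x^\alpha,A]\nabla_pf .
\end{align*}
Regard the coefficients as functions of $(\phi,p)$. For $j\geq1$ we have
$$
|\partial_\phi^j\hat p|+\jp|\partial_\phi^jp^0|+|A_0^{-1/2}(\partial_\phi^jA)A_0^{-1/2}|\leq C,
\qquad |A_0^{-1/2}|\leq C\jp^{1/2},
$$
and $|A_0^{-1/2}p|\leq C\jp^{1/2}$. Let $\Pi_k$ stand for any product of $x$-derivatives of $\phi$ of total order $k$, and let $F=(\jp f,A_0^{1/2}\nabla_pf)$. Then $|h_0|+|h_1|$ is bounded by a sum of terms of the two types
$$
C|\Pi_k|\,|\nabla_x^{s+1-k}f|\quad(1\leq k\leq s+1),\qquad
C|\Pi_k|\,|\nabla_x^{s-k}F|\quad(1\leq k\leq s).
$$

The Gagliardo-Nirenberg inequality and $|\nabla_x\phi|\leq b$ give
$$
\|\Pi_k\|_{L^{2s/(k-1)}}\leq C\Phi_s^{(k-1)/s}.
$$
Apply the same inequality to $f(t,\cdot,p)$ for fixed $p$. The $L^2_x$ norm of a term of the first type is then at most $C\|f(t,\cdot,p)\|_{H^s}+C\Phi_s\|f(t,\cdot,p)\|_{L^\infty}$. For the second type, $\Pi_1$ is bounded. If $k\geq2$, then $s\geq2$ and $H^{k-1}(\TT)\subset L^{2s/(s+1-k)}(\TT)$, and we use this embedding for functions with values in the weighted space $L^2_p$. Altogether
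$$
\|h_0\|_0+\|h_1\|_0\leq C\|f\|_s+C\Phi_s\big(1+\|F\|_{s-1}\big).
$$
By the induction hypothesis $\|F\|_{s-1}$ is bounded in $L^2(0,t_0)$. So \eqref{basic} and Gronwall's inequality bound the first two terms in \eqref{Hs}. The derivatives of $\mu$ are $p$-integrals of products of the first type or of lower order, with an extra factor $O(\jp^{-1})$. This bounds the third term.

On a unit ball in momentum space, \eqref{FP} is parabolic in $p$. Its coefficients and the inverse of its ellipticity constant are bounded by powers of $\jp$. Treat $\hat p\cdot\nabla_xf$ as a source. By induction on $|\gamma|$, and then on $|\alpha|$, the interior $L^2$ estimates bound $\partial_x^\alpha\partial_p^\gamma f$ with the loss of a power of $\jp$. Since $N$ is arbitrary, the last assertion follows by Sobolev's inequality.

For existence, add $\epsilon\Delta_xf$ to the right side of \eqref{FP} and solve on $\{|p|<1/\epsilon\}$, with zero boundary values and truncated data. The pointwise bound and \eqref{Hs} hold uniformly in $\epsilon$. A weak limit is a nonnegative solution, and it is smooth by the preceding paragraph.
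\end{proof}

\subsection{The iteration and the continuation criterion}
Let $\phi^0=\phom$. Given $\phi^n$, define $f^n$ and $\mu^n$ by Lemma \ref{linear}, and let $\phi^{n+1}$ solve \eqref{wave} with source $-\mu^n$. Suppose that $\|\phi^n\|_{H^3}+\|\partial_t\phi^n\|_{H^2}\leq b_0$ on $[0,t_0]$, with $t_0\leq1$. Then $\phi^n$ and $D\phi^n$ are bounded and $\|\mu^n\|_{H^2}\leq C(b_0)$. So the same bound holds for $\phi^{n+1}$ if $b_0$ is large and $t_0$ is small. Next, \eqref{Hs} gives
\begin{equation}\label{waveHs}
\|D\phi^{n+1}(t)\|_{H^s}\leq C+C\int_0^t\Big(1+\sup_{\tau'\leq\tau}\|\nabla_x\phi^n(\tau')\|_{H^s}\Big)d\tau .
\end{equation}
By induction on $s$, all $x$-derivatives of $D\phi^n$ are bounded uniformly in $n$. By Lemma \ref{linear} and the equations, the same is true of all derivatives of $\phi^n$ and all weighted derivatives of $f^n$.

Denote by $\delta f$ and $\delta\phi$ the differences of two consecutive iterates. Then $\delta f$ solves \eqref{FP} with a source bounded by $C_N(|\delta\phi|+|\nabla_x\delta\phi|)\jp^{-N}$ for every $N$. Also $\|\delta\mu\|_{L^2}\leq C(\|\delta f\|_0+\|\delta\phi\|_{L^2})$. Hence \eqref{basic} and the energy estimate for the wave equation show that the iterates converge, and the limit is a smooth solution. The same estimates apply to the difference of two solutions on the sections of a cone $\{|x-x_0|\leq r-t\}$. The boundary terms have the favourable sign because $|\hat p|<1$. This gives the uniqueness statement.

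Finally, suppose that $t_*<\infty$ and $D\phi$ is bounded. Then $\phi$ is bounded too, and \eqref{waveHs} holds with $\phi^n=\phi^{n+1}=\phi$. By induction on $s$ and Lemma \ref{linear}, the solution extends smoothly to $t=t_*$. It can be continued from there, which contradicts maximality. \hfill$\Box$

\section{Proof of Theorem \ref{bounds}}\label{sec:bounds}
Throughout this section \eqref{hyp} is assumed, and constants may depend on $L$ and $\lambda$ but not on $t_*$. Put
$$
B=\frac{\sigma L^2}{2\lambda},\qquad q=e^{3+\beta B},
$$
so that $\sigma\int_0^{t_*}\sup_xm^2\,dt\leq B$.

\subsection{Preliminary lemmas}
\begin{Lemma}\label{flux}
We have $\mathcal E(t)\leq C$ and $\int_{R<t}|T\phi|^2\,dy\leq C(1+t)^3$.
\end{Lemma}

\begin{proof}
By \eqref{energy}, $\mathcal E(t)\leq\mathcal E(0)+3MB$. Now integrate \eqref{energy} over the solid backward cone with vertex $(t,x)$. The flux density on its mantle is
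$$
\tfrac12|T\phi|^2+\int(p^0+\omega\cdot p)f\,dp .
$$
The base is covered by $C(1+t)^3$ periodicity cells, and each contributes at most $\mathcal E(0)+3MB$.
\end{proof}

To measure how much the field can change $(p^0)^2$, define
$$
W(t,\xi)=\sup\int_{t_1}^{t_2}\big(m^2|\partial_t\phi|\big)(s,Y(s))\,ds .
$$
The supremum is over all $[t_1,t_2]\subset[0,t]$ and all $C^1$ curves $Y$ such that
\begin{equation}\label{adm}
1-|\dot Y(s)|^2\geq m^2(s,Y(s))/\xi^2 .
\end{equation}
Thus $W$ is nondecreasing in both variables.

\begin{Lemma}\label{exit}
We have $f\leq e^{3\beta B}\|\fin\|_{L^\infty}$. Moreover, for each $N$ there is a constant $\Gamma_N$ with the following property. If $\xi=p^0(t,x,p)$ satisfies
\begin{equation}\label{large}
\xi\geq3qB,\qquad \xi^2\geq q^2W(t,q\xi),
\end{equation}
then $f(t,x,p)\leq\Gamma_N\xi^{-N}$. The constant $\Gamma_N$ depends only on $N$, $\fin$, $L$, $\beta$ and $B$.
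\end{Lemma}

\begin{proof}
Let $w$ be a Brownian motion in $\R^3$. For $0\leq s\leq t$ solve
$$
dX=-\hat P\,ds,\qquad
dP=\big(\nabla_xp^0+\nabla_p\cdot A+\beta\sigma m^2P\big)ds+\sqrt{2A}\,dw,
$$
with $(X_0,P_0)=(x,p)$ and with the coefficients evaluated at $(t-s,X_s,P_s)$. They are smooth and grow at most linearly, so the solution exists on $[0,t]$. It\^o's formula and \eqref{FP} give
\begin{equation}\label{FK}
f(t,x,p)=\mathbb E\Big[\fin(X_t,P_t)\exp\Big(3\beta\sigma\int_0^tm^2ds\Big)\Big]
\leq e^{3\beta B}\,\mathbb E\,\fin(X_t,P_t).
\end{equation}
This proves the first assertion.

Let $E_s=p^0(t-s,X_s,P_s)$. Since $A\nabla_pp^0=\sigma m^2p$, It\^o's formula yields
\begin{equation}\label{ito}
d\ln E=\Big[-\frac{m^2\partial_t\phi}{E^2}+\frac{\sigma m^2}{E}\Big(3-\frac{|P|^2}{E^2}\Big)
+\beta\sigma m^2\frac{|P|^2}{E^2}\Big]ds+dZ .
\end{equation}
Here $Z$ is a continuous local martingale with $Z_0=0$ and $d\langle Z\rangle=2\sigma m^2|P|^2E^{-3}ds$.

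Let $\theta$ be the first time at which $E$ leaves $(\xi/q,q\xi)$, or $\theta=t$ if there is none. Every sample path $\tau\mapsto X_{t-\tau}$, $t-\theta\leq\tau\leq t$, is a $C^1$ curve satisfying \eqref{adm} with $q\xi$ in place of $\xi$. By \eqref{large}, the three drift terms in \eqref{ito} therefore contribute on $[0,\theta]$ at most
$$
q^2\xi^{-2}W(t,q\xi)\leq1,\qquad 3qB/\xi\leq1,\qquad \beta B
$$
in absolute value. As $\ln q=3+\beta B$, an exit forces $|Z_\theta|\geq1$. On the other hand $\langle Z\rangle_\theta\leq V:=2qB/\xi$. A continuous martingale which starts at $0$ and has quadratic variation at most $V$ leaves $(-1,1)$ with probability at most $2e^{-1/(2V)}$; see \cite[Chapter IV]{RY}. If there is no exit, then $E_t>\xi/q$. So \eqref{FK} gives
$$
f(t,x,p)\leq e^{3\beta B}\Big(\sup_{|p'|\geq\xi/q-L}\fin(x',p')+2\|\fin\|_{L^\infty}e^{-\xi/(4qB)}\Big),
$$
where the supremum is also over $x'$. The right side decays faster than any power of $\xi$.
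\end{proof}

Let $K_0=3+3qB$. Define $K(t)$ as the least $K\geq K_0$ such that
$$
f(\tau,x,p)\leq\Gamma_4\,(p^0)^{-4}\qquad\text{whenever }\tau\leq t\text{ and }p^0>K .
$$
The function $K$ is nondecreasing, and it is finite because the solution is smooth. If $K(t)>K_0$, this bound fails at points where $p^0$ is arbitrarily close to $K(t)$ and not larger. At such points \eqref{large} must fail. Hence
\begin{equation}\label{KW}
K(t)^2\leq K_0^2+q^2W\big(t,qK(t)\big).
\end{equation}

\begin{Lemma}\label{moments}
At time $t$ we have $\mu\leq Ce^{-2\lambda t}K(t)^2$ and $\rho_\omega\leq CK(t)^2\ln K(t)$, uniformly in $x$ and $\omega$.
\end{Lemma}

\begin{proof}
We have $f\leq C$ everywhere and $f\leq\Gamma_4|p|^{-4}$ for $|p|>K(t)$. The bound on $\mu$ follows from $p^0\geq|p|$. For $\rho_\omega$ use
\begin{equation}\label{angular}
\int_{S^2}\frac{d\vartheta}{p^0+|p|\,\omega\cdot\vartheta}=\frac{4\pi}{|p|}\ln\frac{p^0+|p|}{m},
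\end{equation}
together with $m^2\ln(2p^0/m)\leq C\ln(2+|p|)$, which holds because $m\leq L$.
\end{proof}

\subsection{Field estimates}
\begin{Proposition}\label{pointwise}
We have
$$
|D\phi(t,x)|\leq C(1+t)^2K(t)^2\ln K(t)+CH(t,x),\qquad
H(t,x):=\int_{R<t}\frac{\mu|\partial_t\phi|}{R}\,dy .
$$
\end{Proposition}

\begin{proof}
By \eqref{kirch}, Proposition \ref{rep} and \eqref{null},
$$
|D\phi(t,x)|\leq C(1+t)+C\int_{R<t}\rho_\omega\Big(\frac1{R^2}+\frac{1+|T\phi|}{R}\Big)dy+CH(t,x).
$$
Bound $\rho_\omega$ by Lemma \ref{moments}. The Cauchy-Schwarz inequality and Lemma \ref{flux} give $\int_{R<t}|T\phi|R^{-1}dy\leq C(1+t)^2$.
\end{proof}

The term $H$ contains a derivative which the flux does not control. We integrate it along a curve, following \cite{Pa,Ca}.

\begin{Proposition}\label{work}
For $\xi\geq3$,
$$
W(t,\xi)\leq C\int_0^te^{-\lambda\tau}K(\tau)^2\big(\ln K(\tau)+\sqrt{\ln\xi}\,\big)\,d\tau .
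$$
\end{Proposition}

\begin{proof}
Let $Y$ satisfy \eqref{adm} on $[t_1,t_2]$. By \eqref{hyp}, the first term in Proposition \ref{pointwise} contributes at most $C\int_0^te^{-\lambda\tau}K^2\ln K\,d\tau$. For the second put $g=\mu|\partial_t\phi|$ and $m_s=m(s,Y(s))$. Then
\begin{gather*}
\int_{t_1}^{t_2}m_s^2H(s,Y(s))\,ds=\int_0^{t_2}I(\tau)\,d\tau,\\
I(\tau):=\int_{\max(\tau,t_1)}^{t_2}\int_{S^2}m_s^2\,(s-\tau)\,g\big(\tau,Y(s)+(s-\tau)\omega\big)\,d\omega\,ds .
\end{gather*}
Since $|\dot Y|<1$, the map $(s,\omega)\mapsto y=Y(s)+(s-\tau)\omega$ is injective. Its Jacobian is $(s-\tau)^2(1+\omega\cdot\dot Y(s))$, and $|y-Y(t_1)|\leq2s$. By the Cauchy-Schwarz inequality,
$$
I(\tau)^2\leq\int_{\R^3}\frac{g(\tau,y)^2\,dy}{(1+|y-Y(t_1)|)^4}\ \cdot
\int_{t_1}^{t_2}(1+2s)^4m_s^4\int_{S^2}\frac{d\omega}{1+\omega\cdot\dot Y(s)}\,ds .
$$
By periodicity and Lemmas \ref{flux} and \ref{moments}, the first factor is at most $Ce^{-4\lambda\tau}K(\tau)^4$. By \eqref{adm}, the integral over $S^2$ is at most $C\ln(4\xi^2/m_s^2)$. So \eqref{hyp} shows that the second factor is at most $C\ln\xi$.
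\end{proof}

\subsection{Proof of Theorem \ref{bounds}}
Combining \eqref{KW} and Proposition \ref{work}, we obtain
$$
K(t)^2\leq C+C\int_0^te^{-\lambda\tau}K(\tau)^2\big(\ln K(\tau)+\sqrt{\ln K(t)}\,\big)\,d\tau .
$$
Where $K(\tau)^2\geq K(t)$ we have $\sqrt{\ln K(t)}\leq2\ln K(\tau)$. The remaining times contribute at most $CK(t)\ln K(t)\leq\frac12K(t)^2+C$. Therefore
$$
K(t)^2\leq Q(t):=C+C\int_0^te^{-\lambda\tau}K(\tau)^2\ln K(\tau)\,d\tau .
$$
It follows that $Q'\leq Ce^{-\lambda t}Q\ln Q$. Hence $\ln\ln Q$ is bounded, and $K(t)\leq C$ on $[0,t_*)$.

Now Proposition \ref{work} gives $W(t,\xi)\leq C\sqrt{\ln\xi}$. So \eqref{large} holds for all $\xi\geq C$, and Lemma \ref{exit} gives $f\leq C_N\jp^{-N}$. Finally, Proposition \ref{pointwise} and Lemma \ref{moments} yield
$$
\|D\phi(t)\|_{L^\infty}\leq C(1+t)^2+C\int_0^t(t-\tau)e^{-2\lambda\tau}\|D\phi(\tau)\|_{L^\infty}\,d\tau .
$$
Dividing by $(1+t)^2$ and applying Gronwall's inequality completes the proof. \hfill$\Box$

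\section{Proof of Theorem \ref{asymptotics}}\label{sec:long}
\subsection{The end of the expansion}
Averaging \eqref{wave} over $\TT$ gives $\bar\phi''=-\bar\mu<0$.

\begin{Lemma}\label{turn}
Under any of the assumptions (a)--(c), $\bar\phi'(t)<0$ for some $t$.
\end{Lemma}

\begin{proof}
Case (b) is immediate, so let $\bar\phi_1>0$. Suppose that on $[0,t_0]$ we have $\bar\phi'\geq0$ and
\begin{equation}\label{C0}
\mathcal E(t)+\iint f\ln^+f\,dp\,dx\leq C_0 .
\end{equation}
For $a=4C_0/M$, the set $\{p^0>a\}$ carries mass at most $M/4$. Since $\bar\phi\geq\bar\phi_0$, the inequalities of Poincar\'e and Chebyshev show that $\{p^0\leq a,\ \phi<\bar\phi_0-l\}$ has measure $O(a^3C_0l^{-2})$. By the entropy bound, this set also carries mass at most $M/4$ if $l$ is large. Hence
$$
\int_\TT\mu\,dx\geq\frac M{2a}e^{2\bar\phi_0-2l}.
$$
So $\bar\mu\geq c$, where $c>0$ depends only on $C_0$, $\ell$ and the data. It follows that $t_0\leq\bar\phi_1/c$.

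In case (a), the right side of \eqref{FP} equals $\nabla_p\cdot\big(fA\nabla_p(\ln f+\beta p^0)\big)$. After the usual regularization of the logarithm, this shows that $\beta\mathcal E+\iint f\ln f$ is nonincreasing. Also $f\ln^-f\leq\frac\beta2|p|f+Ce^{-\beta|p|/4}$. Thus \eqref{C0} holds for all times with one constant, and $\bar\phi'$ cannot stay nonnegative.

In case (c) we have $f\leq\|\fin\|_{L^\infty}$. Take $C_0=\mathcal E(0)+1+M\ln^+\|\fin\|_{L^\infty}$ and $t_0=1+\bar\phi_1/c$. Choose $\sigma_0$ so that $3\sigma_0M\int_0^{t_0}\sup_xe^{2\phom}dt\leq1$. By \eqref{kirch} and \eqref{energy}, \eqref{C0} holds on $[0,t_0]$. So $\bar\phi'$ becomes negative in this interval.
\end{proof}

\subsection{The field}
Let $\lambda_*=-\lim\bar\phi'\in(0,\infty]$. Given $0<\lambda<\lambda_*$, choose $t_0$ with $\bar\phi'(t_0)\leq-\lambda$. For $t\geq t_0$ the field lies below the free wave with the same data at $t_0$, and this wave equals $t\bar\phi'(t_0)+O(1)$. Hence \eqref{hyp} holds on $[0,\infty)$ for some $L$. Theorem \ref{bounds} gives
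\begin{equation}\label{uniform}
f\leq C_N\jp^{-N},\qquad\|\mu(t)\|_{L^\infty}\leq Ce^{-2\lambda t},\qquad\|D\phi(t)\|_{L^\infty}\leq C(1+t)^2 .
\end{equation}
In particular $\lambda_*<\infty$.

The operator $U(t)=\sin(t|\nabla|)/|\nabla|$ has norm at most $|t|$ on $L^\infty$. The function
$$
\phi_\infty(t)=\phi(t)-\int_t^\infty U(t-s)\mu(s)\,ds
$$
is a free wave, and \eqref{uniform} gives the estimate in (i). Kirchhoff's formula from the time $t_0$ gives
$$
\limsup_{t\to\infty}\|\phi(t)/t-\bar\phi'(t_0)\|_{L^\infty}\leq\int_{t_0}^\infty\|\mu(s)\|_{L^\infty}\,ds .
$$
Letting $t_0\to\infty$ completes the proof of (i).

From now on $\lambda$ is fixed, and $\varpi(t)$ denotes a bound of the form $C(1+t)^C$. The next lemma is a form of the nonresonant smoothing of \cite{BGP}.

\begin{Lemma}\label{H2}
We have $\|\nabla_x^2\phi(t)\|_{L^2(\TT)}\leq\varpi(t)$.
\end{Lemma}

\begin{proof}
It suffices to consider $\psi$. Denote Fourier coefficients in $x$ by $[\,\cdot\,]_k$, and for $k\neq0$ let $\omega=\pm k/|k|$. By \eqref{moment} and $\omega\cdot j_\omega=\mu-\rho_\omega$,
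$$
\pm i|k|e^{\mp is|k|}[\mu]_k=e^{\mp is|k|}[n_\omega]_k-\partial_s\big(e^{\mp is|k|}[\rho_\omega]_k\big).
$$
Duhamel's formula therefore gives
$$
|k|^2\big|[\psi(t)]_k\big|\leq\sup_\omega\Big(\big|[\rho_\omega(t)]_k\big|+\big|[\rho_\omega(0)]_k\big|+\int_0^t\big|[n_\omega(s)]_k\big|\,ds\Big).
$$
By the embedding $H^2(S^2)\subset L^\infty(S^2)$ and Parseval's identity, it is enough to bound $\rho_\omega$, $n_\omega$ and their first two derivatives in $\omega$ by $\varpi$.

Let $u=p^0+\omega\cdot p$. Then $u\geq m^2/(2p^0)$, $|\nabla_\omega u|^2\leq2p^0u$ and $|\nabla_\omega^2u|\leq Cp^0$. So $\kappa_\omega$, $\kappa_\omega^2/p^0$ and their first two derivatives in $\omega$ are bounded by $C\kappa_\omega(p^0/m)^2=C(p^0)^2/u$. By \eqref{angular} and \eqref{uniform}, the integral of this against $f$ is at most $C(1+|\phi|)\leq\varpi$. The claim now follows from \eqref{Lk} and \eqref{uniform}.
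\end{proof}

\subsection{The particle density}
For a function $g$ write $\tilde g(t,x,p)=g(t,x+tp/|p|,p)$. We show that $\tilde f(t)$ is a Cauchy family in $L^1$. With \eqref{uniform} and the conservation of mass, this proves (ii).

Let $\epsilon>0$. By \eqref{uniform} there is a radial $\zeta\in C_c^\infty(\R^3\setminus\{0\})$, $0\leq\zeta\leq1$, such that $\iint(1-\zeta^2)f(t)\,dp\,dx\leq\epsilon$ for all $t$. Let $\Omega$ be an open annulus centred at the origin which contains the support of $\zeta$ and whose closure avoids $p=0$. Constants may now depend on $\zeta$ and $\Omega$.

For $t\geq t_1$ let $g$ solve the linear equation \eqref{FP} on $\TT\times\Omega$, with zero boundary values and $g(t_1)=\zeta f(t_1)$. It is constructed as in Lemma \ref{linear}. It is smooth up to the boundary, where the equation is parabolic in $p$. By the maximum principle $0\leq g\leq f$.

On $\Omega$ we have $|\hat p-p/|p||\leq Cm^2$, and the force, diffusion and friction coefficients are bounded by $\varpi m^2$. Apply \eqref{moment} to $g$ with $\kappa=\zeta(p)\chi(x-tp/|p|,p)$. This gives
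\begin{equation}\label{weak}
\Big|\frac d{dt}\iint\zeta\tilde g\,\chi\,dp\,dx\Big|\leq\varpi(t)e^{-2\lambda t}\|\chi\|_{H^2(\TT\times\Omega)},
\end{equation}
with $\varpi$ independent of $t_1$. Taking $\chi=1$, we can fix $t_1$ so large that $\iint\zeta g(t)\geq M-2\epsilon$ for all $t\geq t_1$. Since $0\leq\zeta g\leq f$,
\begin{equation}\label{close}
\|\tilde f(t)-\zeta\tilde g(t)\|_{L^1}\leq2\epsilon\qquad(t\geq t_1).
\end{equation}

It remains to show that $\zeta\tilde g$ converges. Let $\|\cdot\|$ be the norm of $L^2(\TT\times\Omega)$. If $G$ vanishes on the boundary and solves \eqref{FP} with an additional source $h_0+\nabla_p\cdot(A^{1/2}h_1)$, then
\begin{equation}\label{basic2}
\frac d{dt}\|G\|^2+\|A^{1/2}\nabla_pG\|^2\leq\frac{C\|G\|^2}{(1+t)^2}+(1+t)^2\|h_0\|^2+\|h_1\|^2 .
\end{equation}
Taking $G=g$ shows that $d(t):=\|A^{1/2}\nabla_pg\|$ belongs to $L^2(t_1,\infty)$. On $\Omega$ the eigenvalues of $A$ are comparable to $m^2$ and $m^4$, so $|A^{-1/2}|\leq Cm^{-2}$.

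For $G=\partial_{x_i}g$ the sources are
\begin{align*}
h_0&=-\nabla_x\cdot(g\,\partial_{x_i}\hat p)+\beta\sigma\,\partial_{x_i}(m^2)\,\nabla_p\cdot(pg),\\
A^{1/2}h_1&=g\,\partial_{x_i}\nabla_xp^0+(\partial_{x_i}A)\nabla_pg .
\end{align*}
On $\Omega$ the $\phi$-derivatives of $\hat p$ and $p^0$ are $O(m^2)$, and $A^{-1/2}(\partial_\phi A)A^{-1/2}$ is bounded. By Lemma \ref{H2}, \eqref{uniform} and $g\leq C$,
$$
\|h_0\|\leq\varpi e^{-2\lambda t}\|\nabla_xg\|+\varpi(1+d),\qquad\|h_1\|\leq\varpi(1+d).
$$
So \eqref{basic2} gives $\|\nabla_xg(t)\|\leq\varpi(t)$.

Next let $G=Vg$, where $V$ is a rotation $p_i\partial_{p_j}-p_j\partial_{p_i}$ or the field $\zeta\partial_r$, with $r=|p|$. Again $G$ vanishes on the boundary. The commutator of $V$ with $\hat p\cdot\nabla_x$ contributes at most $C|\nabla_xg|$ to $h_0$. Its commutators with the force and friction terms contribute at most $\varpi m^2|\nabla_pg|\leq\varpi|A^{1/2}\nabla_pg|$. In polar coordinates the diffusion operator is
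$$
r^{-2}\partial_r\big(r^2\sigma m^2p^0\,\partial_r\big)+\frac{\sigma m^4}{r^2p^0}\Delta_{S^2}.
$$
It commutes with the rotations. Its commutator with $\zeta\partial_r$ has the form $m^2(b_1\partial_r^2+b_2\partial_r)+m^4b_3\Delta_{S^2}$, where the $b_i$ are radial in $p$ and are bounded together with their $r$-derivatives. This contributes at most $C|A^{1/2}\nabla_pg|$ to $h_0$ and $h_1$. Thus \eqref{basic2} gives $\|Vg(t)\|\leq\varpi(t)$, and consequently $\|\zeta\tilde g(t)\|_{H^1(\TT\times\R^3)}\leq\varpi(t)$.

By \eqref{weak}, $\|\partial_t(\zeta\tilde g)\|_{H^{-2}}\leq\varpi e^{-2\lambda t}$. Interpolation between $H^1$ and $H^{-2}$ gives
$$
\|\zeta\tilde g(t+s)-\zeta\tilde g(t)\|_{L^2}\leq\varpi(t)e^{-2\lambda t/3}\qquad(0\leq s\leq1).
$$
So $\zeta\tilde g(t)$ converges in $L^2$, and hence in $L^1$, as its support is bounded. Since $\epsilon$ in \eqref{close} is arbitrary, $\tilde f(t)$ converges in $L^1$. \hfill$\Box$

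\appendix
\section{Proof of Lemma \ref{kernel}}
The identity $A\nabla_pp^0=\sigma m^2p$ is immediate. Along the Hamiltonian flow $\dot x=\hat p$, $\dot p=-\nabla_xp^0$ we have
$$
\frac{dp^0}{dt}=\frac{m^2}{p^0}\partial_t\phi,\qquad\frac{dp}{dt}=-\frac{m^2}{p^0}\nabla_x\phi,\qquad
\frac{d\phi}{dt}=(1+\omega\cdot\hat p)\partial_t\phi+\hat p\cdot T\phi .
$$
This gives \eqref{Lp0}. For $u=p^0+\omega\cdot p$ it gives $du/dt=-(m^2/p^0)\,\omega\cdot T\phi$. Since $\kappa_\omega=m^2/u$, the first two terms in \eqref{Lk} follow. Next,
$$
\nabla_pu=\hat p+\omega,\qquad p\cdot\nabla_pu=u-\frac{m^2}{p^0},\qquad
A\nabla_pu=\frac{\sigma m^2}{p^0}\,(m^2\omega+up).
$$
The second identity gives the friction term. From the third we compute
$$
\nabla_pu\cdot A\nabla_pu=\frac{\sigma m^2}{p^0}u^2,\qquad\nabla_p\cdot(A\nabla_pu)=\frac{3\sigma m^2}{p^0}u .
$$
Hence $\nabla_p\cdot(A\nabla_pu^{-1})=-(\sigma m^2/p^0)u^{-1}$. This is the classical fact that powers of the Poisson kernel are eigenfunctions of the Laplacian on hyperbolic space. It completes the proof of \eqref{Lk}. Finally \eqref{null} follows from $\kappa_\omega\leq2p^0$ and $m\leq p^0$.

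\section{Proof of Proposition \ref{rep}}
Differentiating \eqref{kirch} gives
$$
4\pi\partial_t\psi=\frac1t\int_{R=t}\mu(0,y)\,dS_y+\int_{R<t}\frac{\partial_t\mu}R\,dy,\qquad
4\pi\partial_i\psi=\int_{R<t}\frac{\partial_i\mu}R\,dy\quad(i\geq1).
$$
For fixed $\omega$, the identities \eqref{moment} and $\mu=\rho_\omega+\omega\cdot j_\omega$ imply
$$
\partial_t\mu=n_\omega-T\cdot j_\omega,\qquad\partial_i\mu=T_i\mu+\omega_i\partial_t\mu .
$$
For any function $g$ we have $(Tg)(t-R,y)=\nabla_y[g(t-R,y)]$. Now let $\omega$ depend on $y$, and write
$$
\frac{j_\omega}R=\int\frac{m^2}{p^0}\,\frac{\hat p\,f}{|y-x|+(y-x)\cdot\hat p}\,dp .
$$
For fixed $\hat p$, the $y$-gradient of the last denominator is $\omega+\hat p$. Therefore, on the cone,
$$
\frac{\partial_t\mu}R=\frac{n_\omega}R-\nabla_y\cdot\frac{j_\omega}R+\frac1{R^2}\int a_0\kappa_\omega f\,dp .
$$
Using $\nabla_y\omega=(I-\omega\otimes\omega)/R$, we get for $i\geq1$
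$$
\frac{\partial_i\mu}R=\frac{\omega_in_\omega}R+\partial_{y_i}\frac\mu R-\nabla_y\cdot\frac{\omega_ij_\omega}R
+\frac1{R^2}\int a_i\kappa_\omega f\,dp .
$$
Integrate over $\{\epsilon<R<t\}$. The terms on $R=\epsilon$ are $O(\epsilon)$. The terms on $R=t$, together with the first term in the formula for $\partial_t\psi$, combine through $\mu-\omega\cdot j_\omega=\rho_\omega$. This proves the representation. Finally
$$
a_0=\frac{1-|\hat p|^2}{1+\omega\cdot\hat p}-1\in[-1,1],
$$
which gives $|a_i|\leq3$.

\begin{thebibliography}{99}

\bibitem{AC} J.~A.~Alc\'antara Felix, S.~Calogero: {\it On a relativistic Fokker-Planck equation in kinetic theory.} Kinet. Relat. Models {\bf 4}, 401--426 (2011)

\bibitem{ACP} J.~A.~Alc\'antara Felix, S.~Calogero, S.~Pankavich: {\it Spatially homogeneous solutions of the Vlasov-Nordstr\"om-Fokker-Planck system.} J. Diff. Eqns. {\bf 257}, 3700--3729 (2014), arXiv:1403.3641

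\bibitem{Bo} F.~Bouchut: {\it Existence and uniqueness of a global smooth solution for the Vlasov-Poisson-Fokker-Planck system in three dimensions.} J. Funct. Anal. {\bf 111}, 239--258 (1993)

\bibitem{BGP} F.~Bouchut, F.~Golse, C.~Pallard: {\it Nonresonant smoothing for coupled wave + transport equations and the Vlasov-Maxwell system.} Rev. Mat. Iberoamericana {\bf 20}, 865--892 (2004)

\bibitem{Ca} S.~Calogero: {\it Global classical solutions to the 3D Nordstr\"om-Vlasov system.} Comm. Math. Phys. {\bf 266}, 343--353 (2006)

\bibitem{CR} S.~Calogero, G.~Rein: {\it On classical solutions of the Nordstr\"om-Vlasov system.} Comm. Partial Diff. Eqns. {\bf 28}, 1863--1885 (2003)

\bibitem{CLY} S.~Chang, S.~Liu, T.~Yang: {\it The spatially inhomogeneous Vlasov-Nordstr\"om-Fokker-Planck system in the intrinsic weak diffusion regime.} Preprint: arXiv:2409.04966

\bibitem{De} P.~Degond: {\it Global existence of smooth solutions for the Vlasov-Fokker-Planck equation in 1 and 2 space dimensions.} Ann. Sci. \'Ecole Norm. Sup. {\bf 19}, 519--542 (1986)

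\bibitem{Du} R.~M.~Dudley: {\it Lorentz-invariant Markov processes in relativistic phase space.} Ark. Mat. {\bf 6}, 241--268 (1966)

\bibitem{GSh} R.~Glassey, J.~Schaeffer: {\it The relativistic Vlasov-Maxwell system in two space dimensions, Parts I and II.} Arch. Rational Mech. Anal. {\bf 141}, 331--374 (1998)

\bibitem{GS} R.~Glassey, W.~Strauss: {\it Singularity formation in a collisionless plasma could occur only at high velocities.} Arch. Rational Mech. Anal. {\bf 92}, 59--90 (1986)

\bibitem{Lee} H.~Lee: {\it Global existence of solutions of the Nordstr\"om-Vlasov system in two space dimensions.} arXiv:math-ph/0312014

\bibitem{OA} OpenAI: {\it Global classical solutions of the three-dimensional relativistic Vlasov-Maxwell system.} Preprint (2026), github.com/openai/math

\bibitem{Pa} C.~Pallard: {\it On the boundedness of the momentum support of solutions to the relativistic Vlasov-Maxwell system.} Indiana Univ. Math. J. {\bf 54}, 1395--1409 (2005)

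\bibitem{PM} S.~Pankavich, N.~Michalowski: {\it Global classical solutions for the ``one and one-half'' dimensional relativistic Vlasov-Maxwell-Fokker-Planck system.} Kinet. Relat. Models {\bf 8}, 169--199 (2015)

\bibitem{RY} D.~Revuz, M.~Yor: {\it Continuous Martingales and Brownian Motion.} Third edition, Springer, Berlin (1999)

\end{thebibliography}
\end{document}
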